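\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\i}{\mathbf{i}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\allowdisplaybreaks

\title{Dimensions of equilibrium measures\\ on self-affine sets with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider self-affine sets in $\R^d$ generated by generalised permutation matrices. With no separation assumption, we compute the dimension of every K\"aenm\"aki measure and every fully supported quasi-Bernoulli measure. The formula involves only the Lyapunov exponents and the random walk entropies of quotients of the system. When the proper quotients have no exact overlaps, it gives the Lyapunov dimension and an ergodic measure of full dimension. If the contraction ratios in each coordinate are algebraic, or are powers of one number, the formula holds for every ergodic measure with distinct Lyapunov exponents.
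\end{abstract}

\section{Introduction}

\subsection{The Ledrappier-Young formula and exact overlaps}

A probability measure $\mu$ on $\R^d$ is \emph{exact dimensional} if, for $\mu$ almost every $x$, the ratio $\log\mu(B(x,r))/\log r$ tends to a constant $\dim\mu$ as $r\to0$. On self-affine sets, the Ledrappier-Young formula relates this constant to entropy, Lyapunov exponents and dimensions of projections. Fraser, Jordan and Jurga \cite{FJJ} established it for the K\"aenm\"aki measures of planar systems of diagonal and anti-diagonal matrices. Assuming strong separation, they proved that
\begin{equation}\label{fjj}
\dim\mu=\frac{h(\mu)}{\chi_2}+\frac{\chi_2-\chi_1}{\chi_2}\dim\pi_1(\mu_1),
\end{equation}
where $\pi_1(\mu_1)$ is a projection of a Gibbs measure on an auxiliary subshift. They evaluated the last term for almost all translations, under bounds on the matrices. D.-J. Feng \cite{feng} later showed that the projection of any ergodic measure to any self-affine set is exact dimensional and obeys a Ledrappier-Young formula.

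The remaining problem is to evaluate the terms of such formulae. Under exponential separation this was done on the line by Hochman \cite{hochman} for self-similar measures, and by Jordan and Rapaport \cite{JR} for ergodic measures. Diagonal self-affine measures with distinct exponents and exponentially separated coordinates were treated by Rapaport \cite{rap1} and Z. Feng \cite{zfeng}. The results of \cite{BHR, LPZ} on strongly irreducible systems do not apply to our matrices.

Recently OpenAI \cite{openai} and Kittle and Kogler \cite{KK} proved the exact overlaps conjecture. They showed that a self-similar measure on the line has dimension $\min\{1,h/\chi\}$, where $h$ is the random walk entropy. An extension to self-similar measures in $\R^d$ with virtually solvable rotation group is reported in \cite{KK}. Rapaport \cite{rap2} then showed that a diagonal self-affine measure has its Lyapunov dimension if all the maps have the same linear part, the exponents are distinct, and no coordinate has exact overlaps. He deduced a formula for diagonal self-affine sets, and left open whether the first assumption can be removed.

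We prove a formula which needs none of these three assumptions, allows the matrices to permute the coordinates, and applies well beyond Bernoulli measures. In particular, it removes the separation assumption from \eqref{fjj} and evaluates the unknown term there for every choice of translations.

\subsection{Our class of self-affine sets}\label{class}

Let $\mathcal I$ be finite and let $S_i(x)=A_ix+t_i$, $i\in\mathcal I$, be maps of $\R^d$. We assume that each $A_i$ has exactly one non-zero entry in every row and column, and that these entries have modulus less than $1$. For a word $w$ we write $S_w$ and $A_w$ for the corresponding compositions. Let $\Sigma=\mathcal I^{\mathbb N}$, with shift $\sigma$, and let $\Pi(\i)=\lim_n S_{\i|_n}(0)$. The self-affine set is $F=\Pi(\Sigma)$. \emph{Strong separation} means that the sets $S_i(F)$ are disjoint; it is not assumed unless stated.

We first make the matrices diagonal, extending the doubling construction of \cite{FJJ}. Each $A$ in the group generated by the $A_i$ is uniquely a positive diagonal matrix times a signed permutation matrix $\rho(A)$. The map $\rho$ is a homomorphism. Let $G$ be its finite image and let $\Gamma$ be its kernel, a group of positive diagonal matrices. For $g\in G$ choose a word $w_g$ with $\rho(A_{w_g})=g$, taking the empty word for $g=\Id$, and put $\gamma_g=A_{w_g}$.

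Regard $a=(g,i)\in\mathcal A:=G\times\mathcal I$ as an edge from $g$ to $g'=g\rho(A_i)$, and attach to it the map
\[
\widetilde S_a=\gamma_g\circ S_i\circ\gamma_{g'}^{-1}.
\]
Its linear part $B_a$ lies in $\Gamma$, and by Schreier's lemma the $B_a$ generate $\Gamma$. If $\rho(A_v)=(g')^{-1}$ then $B_a=A_{w_giv}A_{w_{g'}v}^{-1}$. Hence $\Gamma$ is also generated by those $A_w$ which are positive diagonal.

The infinite paths form an irreducible subshift of finite type $\Sigma_G$, which is a finite extension of $\Sigma$. If $\xi\in\Sigma_G$ starts at $g$ and lies over $\i$, put
\[
Z_n=\widetilde S_{\xi|_n}(0)=\gamma_gS_{\i|_n}(0),\qquad X=\lim_{n\to\infty}Z_n=\gamma_g\Pi(\i).
\]
We call a subspace of $\R^d$ \emph{invariant} if $\Gamma$ preserves it. Such a subspace is spanned by common eigenvectors of $\Gamma$. If no two diagonal entries agree throughout $\Gamma$, the invariant subspaces are just the $2^d$ coordinate subspaces.

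\subsection{Entropy and Lyapunov exponents}

Let $m$ be an ergodic measure on $\Sigma$, with entropy $h(m)$, and let $\mu=m\circ\Pi^{-1}$. Choose an ergodic lift $\nu$ of $m$ to $\Sigma_G$; it also has entropy $h(m)$. The Lyapunov exponents of $m$ are the positive numbers
\[
\chi_j=-\int\log(B_{\xi_1})_{jj}\,d\nu(\xi).
\]
We number the coordinates so that $\chi_1\leq\dots\leq\chi_d$, and put $\Lambda=\mathrm{diag}(e^{-\chi_1},\dots,e^{-\chi_d})$. Let $\pi_k$ be the projection to the first $k$ coordinates, with kernel $E_k$.

Write $H$ for Shannon entropy and $I$ for mutual information. For a positive diagonal matrix $Q$, let $[x]_Q=\lfloor Q^{-1}x\rfloor\in\Z^d$ be the cell of $x$ in the grid of shape $Q$, and let $H(Y;Q)=H([Y]_Q)$. We use the same notation in coordinate quotients. For an invariant subspace $V$ define
\[
\chi(V)=-\log\det(\Lambda|_V),\qquad h(V)=\lim_{n\to\infty}\frac1nH(Z_n\bmod V),
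\]
where $\xi$ has law $\nu$. The limit exists because $H(B_{\xi|_n},Z_n\bmod V)$ is subadditive and $B_{\xi|_n}$ takes polynomially many values. Thus $h(V)$ is the \emph{random walk entropy} of the system induced on $\R^d/V$. It depends only on the measure and on which compositions coincide exactly. Finally, for $0\leq k\leq d$, let
\begin{equation}\label{kappa}
\kappa_k=\inf\{h(V)+\chi(V)-\chi(E_k): V\text{ invariant},\ V\supseteq E_k\}.
\end{equation}
Note that $\kappa_0=0$.

\subsection{Description of equilibrium states}

For $s\in[0,d]$ put $s_j=\min\{1,\max\{0,s-j+1\}\}$. By \cite{kaenmaki}, the pressure of the singular value function is
\[
P(s)=\max_{m\text{ ergodic}}\Big(h(m)-\sum_js_j\chi_j(m)\Big).
\]
A maximising measure is called a \emph{K\"aenm\"aki measure}. The affinity dimension, capped at $d$, is $s^*=\max\{s\in[0,d]:P(s)\geq0\}$. Falconer \cite{falconer} proved that $\dim_{\mathrm H}F\leq s^*$.

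We call an invariant measure $\nu$ on $\Sigma$ or $\Sigma_G$ \emph{quasi-Bernoulli} if it is fully supported and, for some $C$,
\[
C^{-1}\nu[u]\nu[v]\leq\nu[uv]\leq C\nu[u]\nu[v]\quad\text{whenever $uv$ is admissible.}
\]
Such measures are ergodic, and they include Bernoulli measures with positive weights and Gibbs measures. K\"aenm\"aki measures need not be quasi-Bernoulli on $\Sigma$, but they become so on $\Sigma_G$. For versions of this observation see \cite{FJJ, KM}.

\begin{lma}\label{lift}
Every K\"aenm\"aki measure and every quasi-Bernoulli measure on $\Sigma$ has a quasi-Bernoulli lift to $\Sigma_G$.
\end{lma}

\begin{proof}
If $m$ is quasi-Bernoulli, choose the initial vertex uniformly and independently of $\i$. Now let $m$ be a K\"aenm\"aki measure with ergodic lift $\nu$, and put $f(\xi)=\sum_js_j\log(B_{\xi_1})_{jj}$. If $\nu'$ is ergodic and lies over $m'$, then $\int f\,d\nu'\leq-\sum_js_j\chi_j(m')$ by rearrangement, with equality for $\nu'=\nu$. So $\nu$ is an equilibrium state of the locally constant potential $f$ on an irreducible subshift of finite type. It is therefore a fully supported Markov measure.
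\end{proof}

\section{Results}

\begin{thm}\label{main}
Let $m$ be an ergodic measure on $\Sigma$ with ergodic lift $\nu$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The measure $\nu$ is quasi-Bernoulli. This covers all K\"aenm\"aki measures and all quasi-Bernoulli measures $m$.
\item[(b)] The exponents $\chi_j$ are distinct and, for each $j$, the group $\{D_{jj}:D\in\Gamma\}$ is cyclic or consists of algebraic numbers.
\end{enumerate}
Then
\begin{equation}\label{boxes}
\lim_{n\to\infty}\frac1nH(\pi_kX;\Lambda^n)=\kappa_k\qquad(1\leq k\leq d),
\end{equation}
and the exact dimension of $\mu$ is
\begin{equation}\label{formula}
\dim\mu=\sum_{k=1}^d\frac{\kappa_k-\kappa_{k-1}}{\chi_k}.
\end{equation}
\end{thm}

In the plane, let $h_1$, $h_2$ and $h_{12}$ be the random walk entropies of the first coordinate of $Z_n$, of its second coordinate, and of $Z_n$ itself. The next corollary includes all the systems and K\"aenm\"aki measures of \cite{FJJ}.

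\begin{cor}\label{plane}
Let $d=2$, suppose that $\Gamma$ contains a non-scalar matrix, and let $m$ be as in Theorem \ref{main}. Then
\[
\dim\mu=\frac{\min\{h_{12},\,h_1+\chi_2,\,h_2+\chi_1,\,\chi_1+\chi_2\}}{\chi_2}+\frac{\chi_2-\chi_1}{\chi_2}\min\Big\{1,\frac{h_1}{\chi_1}\Big\}.
\]
Under strong separation the first minimum equals $h(m)$.
\end{cor}

\begin{proof}
There are four invariant subspaces, and we substitute them into \eqref{kappa}. Clearly $\kappa_2\leq h(m)$. Under strong separation there is $\delta>0$ such that $|A_{\i|_n}^{-1}(\Pi(\i)-\Pi(\i'))|\geq\delta$ whenever $\i|_n\neq\i'|_n$. So $\xi|_n$ is determined by its first vertex, the matrix $A_{\i|_n}$, and the cell of $X$ in a grid comparable to $B_{\xi|_n}$. The first two have entropy $O(\log n)$, and by the ergodic theorem the third has entropy at most $H(X;\Lambda^n)+o(n)$. Now \eqref{boxes} gives $\kappa_2\geq h(m)$.
\end{proof}

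Thus the unknown term in \eqref{fjj} is always $\min\{1,h_1/\chi_1\}$. We next consider systems whose quotients have no exact overlaps.

\begin{cor}\label{free}
Suppose that $S_u(0)-S_v(0)$ lies in no proper invariant subspace whenever $u\neq v$ are words of equal length with $A_u=A_v$. Then for $m$ as in Theorem \ref{main}, $\dim\mu$ is the Lyapunov dimension
\[
\max\Big\{s\in[0,d]:\sum_js_j\chi_j\leq h(m)\Big\}.
\]
Moreover $\dim_{\mathrm H}F=s^*$, and every K\"aenm\"aki measure for $s^*$ has dimension $s^*$.
\end{cor}

\begin{proof}
Let $V$ be a proper invariant subspace. Since $\Gamma$ is a normal subgroup, each $\gamma_g^{-1}V$ is invariant. So $\i|_n$ is determined by the first vertex, $A_{\i|_n}$ and $Z_n\bmod V$, which gives $h(V)=h(m)$. Hence $\kappa_k=\min\{h(m),\chi_1+\dots+\chi_k\}$, and the first claim follows from \eqref{formula}. For a K\"aenm\"aki measure at $s^*$ we obtain $\dim\mu\geq s^*$, because $P(s^*)\geq0$.
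\end{proof}

If no two diagonal entries agree throughout $\Gamma$, the hypothesis says only that $S_u(0)$ and $S_v(0)$ differ in every coordinate. So Corollary \ref{free} contains Theorems 1.1 and 1.2 of \cite{rap2}, and answers the question left open there. In the planar irreducible case it provides the measure of full dimension which was anticipated in \cite{FJJ} for the sets of Morris and Shmerkin \cite[Section 7]{MS}, with no algebraicity assumption.

On the line, Theorem \ref{main} extends the formula $\min\{1,h/\chi\}$ of \cite{KK, openai} to all quasi-Bernoulli measures. For homogeneous systems, and for systems with algebraic ratios, it extends the formula to all ergodic measures and so removes exponential separation from \cite{JR}.

Distinctness of the exponents cannot be dropped from (b). Take the four planar maps $z\mapsto z/2+(r_i,r_i)$, with the $r_i$ linearly independent over $\mathbb Q$, and a fifth map with linear part $\mathrm{diag}(1/2,1/3)$. For the uniform Bernoulli measure on the first four symbols, \eqref{formula} would give $2$, whereas $\mu$ lies on a line. We have not been able to decide whether the arithmetic condition in (b) can be dropped. It is used only in Lemma \ref{spread}.

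\section{Proof of Theorem \ref{main}}

The main task is the lower bound in \eqref{boxes}. We approximate $X$ by a sum of independent digits in a random environment, conditioning on the linear parts as in \cite{GSSY, zfeng}. Entropy which is invisible at the natural scale produces pairs of nearby points at finer scales. This mechanism, and the use of many block lengths, come from \cite{KK, openai}, and the non-conformal grids come from \cite{rap1}.

Two further points are needed here. We show that the pairs do not all accumulate on a sparse set of scales (Lemma \ref{spread}). We then show that they make the measure uniform along a non-random invariant subspace (Lemmas \ref{rigid} and \ref{nonzero}), which allows induction on $d$. This subspace plays the part of the saturated subspaces in \cite{hochman2}.

\subsection{Some preliminary estimates}

We use $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the Euclidean and Hilbert-Schmidt norms. Diagonal matrices are compared entrywise.

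The following facts are standard. The entropy $H(Y;Q)$ changes by $O(1)$ if $Y$ is translated, is perturbed by $Q$ times a bounded vector, or is transformed by a fixed invertible matrix commuting with $Q$. Replacing $Q$ by $Q'$ changes it by $O(1+\|\log Q-\log Q'\|)$. For $Q'\leq Q$ put
\[
H(Y;Q'|Q):=H([Y]_{Q'}\mid[Y]_Q)=H(Y;Q')-H(Y;Q)+O(1).
\]
If $Y'$ is independent of $Y$, then conditioning on $Y'$ gives
\begin{equation}\label{conv}
H(Y+Y';Q'|Q)\geq H(Y;Q'|Q)-O(1).
\end{equation}
The ergodic theorem gives $\int\|\log B_{\xi|_n}-n\log\Lambda\|\,d\nu=o(n)$, and $H(B_{\xi|_n})=O(\log n)$. So the grids of $B_{\xi|_n}$ and $\Lambda^n$ can be interchanged at a cost of $o(n)$ in entropy.

For a finitely supported law $\theta$ and $0<\eta<1$ define
\[
W_\eta(\theta;Q)=\max\P\big(\eta<|Q^{-1}(Y-Y')|\leq1\big),
\]
where the maximum is over exchangeable pairs $(Y,Y')$ with marginals $\theta$. We use a random vector and its law interchangeably in such expressions.

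The first lemma is a variant of \cite[Lemma 3.2]{openai}, \cite[Theorem 1.3]{KK} and \cite[Theorem 3.4]{rap2}. We need it for arbitrary sequences of grids, so we include a proof. As in \cite{rap2}, it uses partitions adapted to the measure.

\begin{lma}\label{pairs}
Let $b,K\geq2$, with $K$ an integer, and put $\eta=1/(4Kb)$. There is $C=C(b,d,K)$ such that, whenever $b^{-1}Q_k\leq Q_{k+1}\leq Q_k/2$ for all $k\geq0$, every finitely supported $\theta$ satisfies
\[
K\big(H(\theta)-H(\theta;Q_0)\big)\leq H(\theta^{*K})+C\sum_{k\geq0}W_\eta(\theta;Q_k).
\]
\end{lma}

\begin{proof}
We construct refining partitions $\mathcal P_k$ of the support of $\theta$, whose atoms have diameter at most $1$ in the norm $|Q_k^{-1}\cdot|$. Let $\mathcal P_0$ be given by the grid of $Q_0$. Given $\mathcal P_k$, sample an atom and then two independent points in it. This gives an exchangeable pair. By averaging over the second point, we can choose a centre $z_p$ in each atom $p$ so that
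\begin{equation}\label{centre}
\sum_p\theta\{y\in p:|Q_k^{-1}(y-z_p)|>\eta\}\leq W_\eta(\theta;Q_k).
\end{equation}
One atom of $\mathcal P_{k+1}$ is the \emph{core} $\{y\in p:|Q_{k+1}^{-1}(y-z_p)|\leq1/2\}$. The rest of $p$ is divided by the grid of $Q_{k+1}$. Each atom is thus split into at most $C_0=C_0(b,d)$ pieces, and eventually all atoms are singletons.

Let $Y_1,\dots,Y_K$ be independent with law $\theta$, let $S$ be their sum, and let $L_k$ be the list of their atoms in $\mathcal P_k$. By the chain rule,
\[
K\big(H(\theta)-H(\theta;Q_0)\big)\leq H(S)+\sum_{k\geq0}H(L_{k+1}\mid L_k,S).
\]
Condition on $L_k=(p_1,\dots,p_K)$. The vectors $\Delta_i=Q_{k+1}^{-1}(Y_i-z_{p_i})$ are independent. Put
\[
q=\sum_i\P\Big(|\Delta_i|>\frac1{4K}\Big),\quad E=\Big\{\max_i|\Delta_i|>\frac12\Big\},\quad E'=\Big\{\Big|\sum_i\Delta_i\Big|>\frac14\Big\}.
\]
Both events have probability at most $q$, and $E'$ is determined by $S$. On $E\setminus E'$ at least two of the $|\Delta_i|$ exceed $1/(4K)$, so $\P(E\setminus E')\leq q^2$. The indicator of an event of probability $t$ has entropy at most $2\sqrt t$, so
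\[
H(1_E\mid S)\leq H(1_{E\cap E'}\mid1_{E'})+H(1_{E\setminus E'})\leq3q.
\]
Outside $E$, the list $L_{k+1}$ consists of the cores. Its entropy given $S$ is therefore at most $(3+K\log C_0)q$. By \eqref{centre}, the mean of $q$ over $L_k$ is at most $KW_\eta(\theta;Q_k)$.
\end{proof}

The second lemma goes in the opposite direction. It is needed only in case (b).

\begin{lma}\label{converse}
For finitely supported laws $\theta_1,\dots,\theta_M$ on $\R$,
\[
\sum_{s\in\Z}\Big(1-\prod_{i=1}^M\big(1-W_\eta(\theta_i;2^{-s})\big)\Big)\leq C_\eta H(\theta_1*\dots*\theta_M),
\]
where $C_\eta$ depends only on $\eta$.
\end{lma}

\begin{proof}
Let $p_s$ be the term with index $s$, and restrict $s$ to a finite range. Let $S$ have law $\theta_1*\dots*\theta_M$. Let $U$ be independent of $S$ and uniform on a very long dyadic interval, and put $C_s=\lfloor2^s(S+U)\rfloor$. Choose an integer $a$ with $2^{-a}\leq\eta$.

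Fix $s$ and realise the summands using independent optimal pairs. With probability $p_s$, some pair is at a distance in $(\eta2^{-s},2^{-s}]$. Condition on all the unordered pairs, and on all summands except the first one with such a pair. Then $S$ has two equally likely values. They always give different values of $C_{s+a}$, and they give the same value of $C_{s-1}$ with probability at least $1/2$ over $U$. Hence
\[
H(C_{s+a}\mid C_{s-1},U)\geq\tfrac12p_s\log2.
\]
The sum of the left hand sides telescopes to at most $(a+1)H(S)$.
\end{proof}

\subsection{Random models}

A \emph{model} consists of an invertible ergodic system $(\Omega,\P,T)$, a group $\Gamma$ of positive diagonal matrices, and two measurable assignments. The first is a matrix $D(\omega)\in\Gamma$, which takes finitely many values and satisfies $b^{-1}\Id\leq D(\omega)\leq\Id/2$ for some $b\geq2$. The second is a probability measure $\theta_\omega$ on a fixed finite set $\mathcal Y\subset\R^d$.

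Define $R_p$ for $p\in\Z$ by $R_0=\Id$ and $R_{p+1}=R_pD(T^p\omega)$. Given $\omega$, let the $Y_p$ be independent with laws $\theta_{T^p\omega}$. For an interval $J$ of integers put
\[
Y_J=\sum_{p\in J}R_pY_p.
\]
In this subsection, laws and entropies of these sums are taken with $\omega$ fixed. For a $\Gamma$-invariant subspace $V$ let
\begin{gather*}
\kappa^*=\lim_{n\to\infty}\frac1n\E H(Y_{[0,\infty)};R_n),\qquad h^*(V)=\lim_{n\to\infty}\frac1n\E H(Y_{[0,n)}\bmod V),\\
\chi^*(V)=-\E\log\det(D|_V).
\end{gather*}
The first sequence of expectations is superadditive up to a constant, by \eqref{conv}, and the second is subadditive. So both limits exist. We consider two types of model.
\begin{enumerate}
\item[(A)] The space $\Omega$ is a shift over a finite alphabet, and $D$ and $\theta$ depend only on $\omega_0$. There is $c_A>0$ such that
\begin{equation}\label{mixing}
\P(E\cap E')\geq c_A\P(E)\P(E')
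\end{equation}
whenever $E$ depends on $(\omega_p)_{p<0}$ and $E'$ depends on $(\omega_p)_{p>0}$. Moreover, every homomorphism $\psi:\Gamma\to\R$ with $\sup_n\|\psi(R_n)\|_{L^\infty}<\infty$ is zero.
\item[(B)] The numbers $\E\log D_{jj}$ are distinct, and $\Gamma$ satisfies the arithmetic condition in Theorem \ref{main}(b).
\end{enumerate}
The quotient of a model by an invariant subspace, written in a basis of common eigenvectors, is a model of the same type.

\begin{prop}\label{model}
For a model of type (A) or (B), there is an invariant subspace $V$ with $\kappa^*\geq h^*(V)+\chi^*(V)$.
\end{prop}

The proof needs three lemmas. In the first, a bound on the mean of the sum would not be enough, since the sum could be very large on a very small set of $\omega$.

\begin{lma}\label{spread}
Suppose that $\kappa^*<h^*(\{0\})$. Then there are $c,\eta'>0$ such that for every $k_0\geq1$ and all sufficiently large $n$,
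\[
\P\Big(\sum_{k\geq k_0}W_{\eta'}(Y_{[-k-n,-k)};\Id)\geq cn\Big)\geq c.
\]
\end{lma}

\begin{proof}
Let $\zeta(\omega)$ be the law of $R_n^{-1}Y_{[0,n)}$. Then
\[
\E\big(H(\zeta)-H(\zeta;\Id)\big)=\big(h^*(\{0\})-\kappa^*\big)n+o(n).
\]
A sum of $K$ samples from $\zeta(\omega)$ is determined by the number of times each digit occurs at each position. Hence $H(\zeta^{*K})\leq n\,\#\mathcal Y\log(K+1)$. Fix $K$ large and apply Lemma \ref{pairs}. We obtain $c_0,\eta>0$ such that, for all large $n$,
\begin{equation}\label{mean}
\E\sum_{k\geq0}W_\eta(\zeta;Q_k)\geq c_0n.
\end{equation}
This holds for every sequence $(Q_k)$ as in that lemma with $Q_0=\Id$, even if the sequence depends on $\omega$. Write $\zeta_k=\zeta(T^{-k-n}\omega)$, so that $Y_{[-k-n,-k)}$ has law $R_{-k}\zeta_k$.

\emph{Type (A).} For $k\geq1$ let $Q_k=b^{-1}R_{-k+1}^{-1}$ and $u_k=W_\eta(\zeta_k;Q_k)$. Since $Q_k\leq R_{-k}^{-1}\leq bQ_k$, we have
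\[
u_k\leq W_{\eta/b}(Y_{[-k-n,-k)};\Id).
\]
Let $\mathcal F_k$ be generated by $(\omega_p)_{p>-k}$. Then $Q_k$ is $\mathcal F_k$-measurable, $\zeta_k$ depends only on $(\omega_p)_{-k-n\leq p<-k}$, and $u_k$ is $\mathcal F_{k+n+1}$-measurable. By \eqref{mixing},
\[
g_k:=\E(u_k\mid\mathcal F_k)\geq c_Af(Q_k),\qquad\text{where }f(Q)=\E W_\eta(\zeta;Q).
\]
Apply \eqref{mean} to each realisation of $(Q_k)$, regarded as a fixed sequence. For large $n$ this gives $\sum_{k\geq k_0}g_k\geq c_1n$ almost surely, where $c_1=c_Ac_0/2$.

Let $\tau$ be the first $k$ with $u_{k_0}+\dots+u_k\geq c_1n/2$, and let $q=\P(\tau<\infty)$. The event $\{k\leq\tau+n\}$ lies in $\mathcal F_k$, and $0\leq u_k\leq1$. Therefore
\[
c_1n(1-q)\leq\E\sum_{k_0\leq k\leq\tau+n}g_k=\E\sum_{k_0\leq k\leq\tau+n}u_k\leq\frac{c_1n}2+(n+1)q.
\]
So $q\geq c_1/(2c_1+4)$, as required.

\emph{Type (B).} Let $\zeta^j(\omega)$ be the $j$th marginal of $\zeta(\omega)$. We first bound the number of possible sums of $M\geq2$ samples from laws $\zeta^j(\omega^1),\dots,\zeta^j(\omega^M)$. Such a sum has the form $\sum_{y\in\mathcal Y}c_yy_j$.

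In the cyclic case, $c_y$ is a polynomial in a fixed number, of degree $O(n)$, with coefficients in $\{0,\dots,M\}$. In the algebraic case, there is a fixed positive integer $r$ such that $r^nc_y$ is an algebraic integer in a fixed number field, with all conjugates bounded by $Me^{O(n)}$. In both cases there are at most $M^{O(n)}$ possible sums.

Put $v_j(\omega,s)=W_{\eta/2}(\zeta^j(\omega);2^{-s})$, and let $\bar v_j(s)$ be its mean. Applying Lemma \ref{converse} and averaging over independent $\omega^1,\dots,\omega^M$ gives
\[
\sum_{s\in\Z}\min\{1,M\bar v_j(s)\}\leq Cn\log M,
\]
with $C$ independent of $M$ and $n$. Fix $M$ with $dC(\log M)/M\leq c_0/4$, and let $L_j=\{s:\bar v_j(s)>1/M\}$. Then
\begin{equation}\label{few}
\#L_j\leq Cn\log M,\qquad\sum_j\sum_{s\notin L_j}\bar v_j(s)\leq c_0n/4.
\end{equation}

For a diagonal matrix $Q$, define integers $\ell_j(Q)$ by $2^{-\ell_j(Q)-1}<Q_{jj}\leq2^{-\ell_j(Q)}$. Then $W_\eta(\zeta;Q)\leq\sum_jv_j(\omega,\ell_j(Q))$. Call $Q$ \emph{good} if $\ell_j(Q)\in L_j$ for some $j$. Take $Q_k=R_n^{-1}R_{n+k}$ in \eqref{mean}. Each $\ell_j(Q_k)$ is strictly increasing in $k$. So by \eqref{few}, the terms for which $Q_k$ is not good contribute at most $c_0n/4$. By stationarity, for large $n$ the random variable
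\[
U=\sum_{k\geq k_0,\ R_{-k}^{-1}\text{ good}}W_\eta(\zeta_k;R_{-k}^{-1})
\]
has $\E U\geq c_0n/2$. Each $\ell_j(R_{-k}^{-1})$ is also strictly increasing in $k$, so $U\leq dCn\log M$ by \eqref{few}. Hence $U\geq c_0n/4$ with probability at least $c_0/(4dC\log M)$.
\end{proof}

We now define the subspace. Let $\lambda_k$ be the law of $Y_{[-k,0)}$. For $v\in\R^d$ and $\varphi\in L^1(\R^d)$ put
\[
\delta_\omega(v,\varphi)=\lim_{k\to\infty}\|(\lambda_k*\varphi)(\cdot+v)-\lambda_k*\varphi\|_{L^1}.
\]
The limit exists because convolution with a probability measure contracts $L^1$. It is subadditive and continuous in $v$, and Lipschitz in $\varphi$. Hence
\[
V(\omega)=\{v:\delta_\omega(tv,\varphi)=0\text{ for all }t\in\R,\ \varphi\in L^1\}
\]
is a subspace which depends measurably on $\omega$. Since Gaussians form an approximate identity, it is enough to test the Gaussian densities $\varphi_r$ with covariance $r\Id$, $r>0$.

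\begin{lma}\label{rigid}
The subspace $V(\omega)$ is almost surely equal to a fixed invariant subspace.
\end{lma}

\begin{proof}
The law $\lambda_{k+1}$ for $T\omega$ is the image under $D(\omega)^{-1}$ of $\lambda_k*\theta_\omega$. So $V(T\omega)\supseteq D(\omega)^{-1}V(\omega)$. By ergodicity the dimension is almost surely constant, and therefore equality holds.

Write a basis of $V(\omega)$ in reduced row echelon form, with entries $c_{ij}(\omega)$, where the rows are indexed by their pivot columns $i$. The pivots and the set of non-zero entries are $T$-invariant, hence constant. For a non-zero entry with $j\neq i$, the function $x=\log|c_{ij}|$ satisfies
\[
x(T^n\omega)-x(\omega)=\psi(R_n),\qquad\text{where }\psi(D)=\log(D_{ii}/D_{jj}).
\]
For type (B) this is impossible. Indeed, after division by $n$ the left side tends to $0$ in probability, while the right side has a non-zero limit. So $V(\omega)$ is a fixed coordinate subspace.

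For type (A), $x$ depends only on $(\omega_p)_{p<0}$. Let $\epsilon>0$. By martingale convergence there are $n$ and a cylinder $E'$ in the coordinates $1,\dots,n$ such that, conditionally on $E'$, the value $x(T^{n+1}\omega)$ lies in a fixed interval of length $1$ with probability at least $1-\epsilon$. On $E'$ we have $\psi(R_{n+1})=\psi(D(\omega))+\text{constant}$. So, conditionally on $E'$, $x(\omega)$ lies with probability at least $1-\epsilon$ in an interval $J$ whose length is independent of $\epsilon$. By \eqref{mixing}, $\P(x\notin J)\leq\epsilon/c_A$.

As $\epsilon$ is arbitrary, $x$ is essentially bounded. Then $\psi(R_n)$ is uniformly bounded, and so $\psi=0$ on $\Gamma$. Thus every basis vector is a common eigenvector of $\Gamma$. It follows that $V(\omega)$ is invariant, that $V(T\omega)=V(\omega)$, and that $V(\omega)$ is constant.
\end{proof}

\begin{lma}\label{nonzero}
If $\kappa^*<h^*(\{0\})$ then $V(\omega)\neq\{0\}$ almost surely.
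\end{lma}

\begin{proof}
Truncate the sum in Lemma \ref{spread}, and keep the best residue class of $k$ modulo $n$. We find that for every $k_0$ there is $k_1$ such that, with probability at least $c/2$, the range $[-k_1,-k_0)$ contains disjoint intervals $J$ with $\sum_JW_{\eta'}(Y_J;\Id)\geq c/2$. Repeat this with $k_1$ in place of $k_0$, and so on. With probability at least $c/2$, infinitely many of these events occur. On that event, $(-\infty,0)$ contains disjoint intervals for which the sum is infinite.

For almost every $\omega$, the point $T^l\omega$ belongs to this event for arbitrarily large $l$. Fix such an $\omega$. For these $l$ there are disjoint intervals $J$ with $\sum_JW_{\eta'}(Y_J;R_l)=\infty$. After discarding finitely many, we may assume that they lie in $(-\infty,0)$. Take independent optimal pairs $(Y_J,Y_J')$, and redefine $Y_J'=Y_J$ outside the event which defines $W_{\eta'}$. The pairs remain exchangeable, and $\Delta_J=(Y_J-Y_J')/2$ satisfies
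\[
|\Delta_J|\leq2^{-l},\qquad\sum_J\E\|\Delta_J\|^2=\infty.
\]
Here and for the rest of the proof, expectations are taken with $\omega$ fixed.

Given a large $K$, we can therefore choose $l$ and finitely many intervals so that $\|\Delta_J\|\leq K^{-2}$ and $K\leq\sum_J\E\|\Delta_J\|^2\leq K+1$. Put $C=\sum_J\Delta_J\Delta_J^{\mathsf T}$ and $\bar C=\E C$. Then
\[
\E\sum_J\|\Delta_J\|^3=O(1/K),\qquad\E\|C-\bar C\|=O(1/K),
\]
where the second bound uses independence. Let $v_K$ be a unit eigenvector of $\bar C$ with eigenvalue at least $K/d$.

By exchangeability, $Y_J$ has the law of $(Y_J+Y_J')/2+\epsilon_J\Delta_J$, where the $\epsilon_J$ are independent fair signs. Condition on the pairs, and replace the signs one at a time by standard normal variables. The first two moments agree. So by Taylor's theorem, the convolution of $\varphi_r$ with the law of $\sum_J\epsilon_J\Delta_J$ is within $O_r(\sum_J\|\Delta_J\|^3)$ in $L^1$ of the Gaussian density with covariance $r\Id+C$. That density differs in $L^1$ from its translate by $v$ by at most $\langle v,(r\Id+C)^{-1}v\rangle^{1/2}$. Also
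\[
\langle v_K,(r\Id+C)^{-1}v_K\rangle\leq d/K+r^{-2}\|C-\bar C\|.
\]
Adding the remaining summands and averaging over the pairs cannot increase these $L^1$ bounds. Hence $\delta_\omega(tv_K,\varphi_r)\to0$ as $K\to\infty$, for all $t$ and $r$. Any limit point of $(v_K)$ is a unit vector in $V(\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
We use induction on $d$, the case $d=0$ being trivial. If $\kappa^*\geq h^*(\{0\})$, take $V=\{0\}$. Otherwise Lemmas \ref{rigid} and \ref{nonzero} give a non-zero invariant subspace $V=V(\omega)$. After a change of basis commuting with $\Gamma$, it is a coordinate subspace. Let $\pi$ be the quotient map, and let $\kappa^*_V$ be the value of $\kappa^*$ for the quotient model. By induction, it suffices to show that
\begin{equation}\label{saturate}
\kappa^*\geq\kappa_V^*+\chi^*(V).
\end{equation}

Fix $L$. In what follows the $O(1)$ terms do not depend on $L$. Put
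\[
f(k)=\E\big(H(Y_{[0,\infty)};R_{k+L})-H(Y_{[0,\infty)};R_k)\big).
\]
The Ces\`aro averages of $f$ tend to $L\kappa^*$. Given $\omega$, let $U$ be uniform on $R_L[0,1]^d$ and let $U'$ be uniform on the unit cube of $V$, independently of each other and of the digits. Put $\Xi_k=Y_{[-k,\infty)}+U$. By stationarity,
\[
f(k)=\E H(\Xi_k;R_L|\Id)+O(1).
\]
By the definition of $V(\omega)$, the total variation distance between the laws of $\Xi_k$ and $\Xi_k+U'$ tends to $0$ almost surely. A unit cell meets at most $(b^L+2)^d$ cells of the grid of $R_L$. So $H(\,\cdot\,;R_L|\Id)$ is bounded and uniformly continuous in total variation. Using this, then \eqref{conv} and the boundedness of $Y_{[0,\infty)}+U'$, we get
\begin{align*}
\liminf_{k\to\infty}f(k)&\geq\E H(Y_{[0,\infty)}+U';R_L)-O(1)\\
&\geq\E H(\pi Y_{[0,\infty)};R_L)+L\chi^*(V)-O(1).
\end{align*}
The last step holds because, given $Y_{[0,\infty)}$, each cell in the coordinates of $V$ has probability at most $\det(R_L|_V)$. Dividing by $L$ and letting $L\to\infty$ gives \eqref{saturate}.
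\end{proof}

\subsection{The lower bound}

We now approximate $X$ by models. Extend $\nu$ to two-sided sequences. If $\nu'$ is an ergodic component of $\nu$ for $\sigma^N$, then $\nu=N^{-1}\sum_{r<N}\sigma^r\nu'$. Deleting fewer than $N$ initial symbols, or forming this mixture, changes $H(\pi_kX;\Lambda^n)$ and $H(Z_n\bmod V)$ by $O(1)$. We may therefore compute their growth rates using $\nu'$, which also has the same Lyapunov exponents.

\begin{lma}\label{approx}
Let $\epsilon>0$. There are $N\geq1$, a component $\nu'$ as above, and a model of type (A) or (B) with group $\Gamma$, with the following property. The model can be coupled with $\xi\sim\nu'$ so that $R_n=B_{\xi|_{nN}}$ and, for all large $n$,
\begin{equation}\label{close}
I(\xi|_{nN};\omega)\leq\epsilon nN,\qquad H(Z_{nN}-Y_{[0,n)}\mid\omega)\leq\epsilon nN.
\end{equation}
\end{lma}

\begin{proof}
In both cases $\Omega$ will be a factor of $(\nu',\sigma^N)$. By the Abramov-Rokhlin formula, $I(\xi|_{nN};\omega)/n$ then tends to the entropy of this factor.

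\emph{Case (a).} The quasi-Bernoulli property gives $I(\xi_{\leq0};\xi_{>0})\leq\log C$. Hence, by the chain rule,
\[
\epsilon_l:=I(\xi_{\leq0};\xi_{>l}\mid\xi_1,\dots,\xi_l)\to0\qquad(l\to\infty).
\]
Let $q$ be the period of $\Sigma_G$. Choose $l$ large, and then a large multiple $N$ of $q$. Let $\nu'$ be $\nu$ conditioned on the first vertex lying in the cyclic class of $\Id$. Divide $\xi$ into blocks $w_p=(\xi_{pN+1},\dots,\xi_{(p+1)N})$. Let $\omega_p$ record the first $l$ and the last $l$ symbols of $w_p$, together with $B_{w_p}$. Then $H(\omega_0)=O(l+\log N)<\epsilon N$. Put $D(\omega)=B_{w_0}$, and let $\theta_\omega$ be the law of $\widetilde S_{w_0}(0)$ given $\omega_0$.

Any two vertices in the cyclic class are joined by a path of length $N$. So the quasi-Bernoulli property gives \eqref{mixing} for the blocks, and hence also the ergodicity of $\nu'$ for $\sigma^N$. If $A_w$ is positive diagonal, then $R_{k|w|}=A_w^{kN}$ with positive probability for every $k$. So a homomorphism which is bounded along $(R_n)$ vanishes on all such $A_w$, and these generate $\Gamma$. Thus the model has type (A).

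Apply the chain rule at the two ends of $w_p$. Given its first and last $l$ symbols, the mutual information under $\nu$ between $w_p$ and all the other blocks is at most $2\epsilon_l$. Further conditioning on a function of $w_p$ cannot increase this quantity. Passing to $\nu'$ multiplies the bound by at most $q$, so
\[
I\big(w_p;(w_r)_{r\neq p}\mid\omega_p\big)\leq2q\epsilon_l.
\]
We now couple sequentially, as in \cite{marton}. Given $\omega$ and the choices made at times $0,\dots,p-1$, couple the conditional law of $\widetilde S_{w_p}(0)$ optimally with a sample $Y_p$ from $\theta_{T^p\omega}$. The $Y_p$ are then independent given $\omega$. By Pinsker's inequality, $Y_p\neq\widetilde S_{w_p}(0)$ with probability at most $\sqrt{q\epsilon_l}$. The difference of these two vectors therefore has entropy at most $\log2+2N\sqrt{q\epsilon_l}\log\#\mathcal A$, which is less than $\epsilon N$. Since $Z_{nN}=\sum_{p<n}R_p\widetilde S_{w_p}(0)$, we obtain \eqref{close}.

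\emph{Case (b).} We use the relative form of Austin's weak Pinsker theorem \cite{austin}. It states that, given a factor of an ergodic automorphism and $\delta>0$, there is a larger factor, of relative entropy less than $\delta$ over the given one, such that the automorphism is the direct product of the larger factor and a (possibly trivial) Bernoulli shift.

Take $M$ large, pass to an ergodic component for $\sigma^M$, and divide $\xi$ into blocks $w_p$ of length $M$. The process $(B_{w_p})$ has entropy $O(\log M)$. So the system is the product of a factor $(\Omega,T)$ and an i.i.d.\ process $(\beta_p)$, where the factor has entropy less than $\epsilon M$ and determines every $B_{w_p}$.

Let $\delta>0$ be small. For some $l$, the vector $y_0=\widetilde S_{w_0}(0)$ agrees with probability at least $1-\delta$ with a function $\hat y_0$ of $(\omega,\beta_{-l},\dots,\beta_l)$ which takes values in the same finite set. Let $y_p$ and $\hat y_p$ be the shifts of these variables. Choose $L>2l/\delta$. Reset $\hat y_p=0$ unless $[p-l,p+l]$ lies within one of the intervals $[rL,(r+1)L)$, and put
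\[
Y_r=\sum_{rL\leq p<(r+1)L}B_{w_{rL}}\cdots B_{w_{p-1}}\,\hat y_p.
\]
These vectors are independent given $\omega$. The expected proportion of $p$ with $y_p\neq\hat y_p$ is at most $2\delta$. Choose an ergodic component of $T^L$ on which this is still true. With $N=ML$ we obtain a component $\nu'$ and a model of type (B), whose base has entropy less than $\epsilon N$. Finally,
\[
H(Z_{nN}-Y_{[0,n)}\mid\omega)\leq\sum_{p<nL}H(y_p-\hat y_p)\leq nL\big(\log2+O(\delta M)\big),
\]
which is at most $\epsilon nN$.
\end{proof}

Fix $k$ and $\epsilon$, and take the model given by Lemma \ref{approx}. Apply Proposition \ref{model} to its quotient by $E_k$. We obtain an invariant subspace $V\supseteq E_k$ with
\[
H(\pi_kY_{[0,n)};R_n\mid\omega)\geq H(Y_{[0,n)}\bmod V\mid\omega)+nN\big(\chi(V)-\chi(E_k)\big)-o(n).
\]
By \eqref{close},
\begin{align*}
H(\pi_kX;\Lambda^{nN})&\geq H(\pi_kZ_{nN};R_n\mid\omega)-o(n)\\
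&\geq H(\pi_kY_{[0,n)};R_n\mid\omega)-\epsilon nN-o(n),\\
H(Y_{[0,n)}\bmod V\mid\omega)&\geq H(Z_{nN}\bmod V)-2\epsilon nN.
\end{align*}
Combining these inequalities gives $\liminf_nH(\pi_kX;\Lambda^n)/n\geq\kappa_k-3\epsilon$. Letting $\epsilon\to0$ proves the lower bound in \eqref{boxes}.

\subsection{The upper bound}

Let $V\supseteq E_k$ be invariant. After a change of basis which commutes with $\Gamma$ and $\Lambda$ and preserves $E_k$, we may assume that $V$ is a coordinate subspace. The vector $X-Z_n$ is $B_{\xi|_n}$ times a bounded vector. So the coordinates outside $V$ contribute at most $H(Z_n\bmod V)+o(n)$ to $H(\pi_kX;\Lambda^n)$. By counting cells, the remaining coordinates contribute at most $n(\chi(V)-\chi(E_k))+O(1)$. Taking the infimum over $V$ completes the proof of \eqref{boxes}.

\subsection{From boxes to cubes}

It remains to deduce \eqref{formula}. For large $t$, put $n_k=\lfloor t/\chi_k\rfloor$, $n_{d+1}=0$ and $C_k=[\pi_kX]_{\Lambda^{n_k}}$. The list $(C_1,\dots,C_d)$ and the cube of side $e^{-t}$ containing $X$ determine each other up to boundedly many choices. Hence
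\[
H(X;e^{-t}\Id)=\sum_{k=1}^dH(C_k\mid C_{k+1},\dots,C_d)+O(1).
\]
We claim that the $k$th term is $(n_k-n_{k+1})\kappa_k+o(t)$. The upper bound follows from \eqref{boxes}, since the conditioning determines $[\pi_kX]_{\Lambda^{n_{k+1}}}$.

For the lower bound, write $\xi|_{n_k}=uv$, where $u$ has length $n_{k+1}$. Let $C'$ be the cell of $\pi_kX\circ\sigma^{n_{k+1}}$ in the grid of $\Lambda^{n_k-n_{k+1}}$. Up to entropy $o(t)$, the word $u$ determines $C_{k+1},\dots,C_d$, the word $v$ determines $C'$, and the pair $(u,C_k)$ determines $C'$. Therefore
\[
H(C_k\mid C_{k+1},\dots,C_d)\geq H(C'\mid u)-o(t)\geq H(C')-I(u;v)-o(t).
\]
Since $H(\xi|_n)=nh(m)+o(n)$, we have $I(u;v)=o(t)$. By stationarity and \eqref{boxes}, $H(C')=(n_k-n_{k+1})\kappa_k+o(t)$. This proves the claim, and summation by parts gives
\[
\lim_{t\to\infty}\frac1tH(X;e^{-t}\Id)=\sum_{k=1}^d\frac{\kappa_k-\kappa_{k-1}}{\chi_k}.
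\]
The vector $X$ is obtained from $\Pi(\i)$ by one of finitely many invertible linear maps, so this limit is the entropy dimension of $\mu$. By \cite[Theorem 1.2]{feng}, the projection of an ergodic measure under a contracting affine system is exact dimensional. Its exact dimension then equals its entropy dimension, and \eqref{formula} follows. \qed

\end{document}
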